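# The semiclassical limit of Gibbs entropies from Jensen's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ammari, Correggi, Falconi and Gautier proved that the renormalized von Neumann and Wehrl entropies of a Gibbs state of finitely many bosonic modes converge to the Boltzmann entropy, assuming uniform number-operator bounds. We give a short proof based on Jensen's inequality. It removes that assumption and gives the optimal rate. The same method proves their second theorem, the Γ-convergence of the Wehrl free energy, and extends it to the von Neumann free energy, a case they left open.

## 1. Setting and results

Let $\mathcal F$ be the bosonic Fock space over $\mathbb C^d$, with $[a_j,a_k^*]=\varepsilon\delta_{jk}$ and occupation-number basis $(|\alpha\rangle)_{\alpha\in\mathbb N^d}$. The coherent states are defined by
$$\langle\alpha|z\rangle=e^{-|z|^2/2\varepsilon}\,z^\alpha/\sqrt{\varepsilon^{|\alpha|}\alpha!},\qquad z\in\mathbb C^d .$$
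With $v=(\pi\varepsilon)^d$ and $d\nu=dz/v$, they satisfy
$$a_j|z\rangle=z_j|z\rangle,\qquad |\langle z|w\rangle|^2=e^{-|z-w|^2/\varepsilon},\qquad \int|z\rangle\langle z|\,d\nu=1. \tag{1}$$

Let $h$ be a real polynomial in $z,\bar z$ of degree $2p\ge2$ such that
$$h(z)\ge c|z|^{2p}-C\qquad\text{for some }c,C>0. \tag{2}$$
Let $H$ be the Friedrichs extension of its Wick (normally ordered) quantization on finite-particle vectors. Section 2 shows that this is well defined for small $\varepsilon$.

Every symbol in the class $\mathcal S$ of [1] satisfies (2), since its leading part is $\langle z^{\otimes p},\tilde h_pz^{\otimes p}\rangle$ with $\tilde h_p>0$. For those symbols the Wick operator is essentially self-adjoint by Kato–Rellich, so $H$ is the Hamiltonian of [1].

Fix $\beta>0$. The quantum and classical Gibbs states are
$$\Gamma_\varepsilon=\frac{e^{-\beta H}}{Z},\quad Z=\operatorname{Tr}e^{-\beta H},\qquad\qquad d\gamma=\frac{e^{-\beta h}\,dz}{Z_0},\quad Z_0=\int e^{-\beta h}dz .$$
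Put $\eta(t)=-t\log t$. For a state (density matrix) $\rho$ and a probability density $g$, the von Neumann, Wehrl and Boltzmann entropies are
$$S_{\rm vN}(\rho)=\operatorname{Tr}\eta(\rho),\qquad S_{\rm W}(\rho)=\int\eta(\langle z|\rho|z\rangle)\,d\nu,\qquad S_{\rm B}(g\,dz)=\int\eta(g)\,dz .$$
Constants in $O(\cdot)$ depend only on $d$, $h$ and $\beta$.

**Theorem 1.** *For $\diamond\in\{\mathrm{vN},\mathrm W\}$, as $\varepsilon\to0$,*
$$S_\diamond(\Gamma_\varepsilon)+d\log(\pi\varepsilon)=S_{\rm B}(\gamma)+O(\varepsilon).$$

For the second theorem, define the upper symbol of $H$ and its Gibbs measure by
$$u=e^{-\varepsilon\Delta}h,\quad \Delta=\sum_j\partial_{z_j}\partial_{\bar z_j},\qquad\qquad d\gamma_\varepsilon=\frac{e^{-\beta u}\,dz}{Z_u},\quad Z_u=\int e^{-\beta u}dz .$$
The series defining $u$ is finite. We pass between states $\rho$ and probability measures $\mu$ by
$$Q\rho=\langle z|\rho|z\rangle\,d\nu,\qquad P\mu=\int|z\rangle\langle z|\,d\mu(z).$$
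Let $W(\zeta)=\exp\big(i\sum_j(\bar\zeta_ja_j+\zeta_ja_j^*)\big)$. The characteristic functions are
$$\hat\rho(\zeta)=\operatorname{Tr}\rho W(\zeta),\qquad \hat\mu(\zeta)=\int e^{2i\operatorname{Re}\langle\zeta,z\rangle}d\mu(z).$$

As in [1], let $X$ consist of all $\hat\mu$, together with all $\hat\rho$ for $\varepsilon=1,\frac12,\frac13,\dots$, with the topology of locally uniform convergence. Write $D$ for classical or quantum relative entropy. The relative free energies are
$$\widetilde F_{\rm B}(\hat\mu)=\tfrac1\beta D(\mu\|\gamma),\qquad \widetilde F_{{\rm W},\varepsilon}(\hat\rho)=\tfrac1\beta D(Q\rho\|\gamma_\varepsilon),\qquad \widetilde F_{{\rm vN},\varepsilon}(\hat\rho)=\tfrac1\beta D(\rho\|\Gamma_\varepsilon).$$
Each is $+\infty$ at points of $X$ that are not of the indicated form, for the indicated $\varepsilon$.

**Theorem 2.** *For $\diamond\in\{\mathrm{vN},\mathrm W\}$, the functionals $\widetilde F_{\diamond,1/n}$ Γ-converge to $\widetilde F_{\rm B}$ on $X$. That is:*

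1. *If $x_n\to x$, then $\liminf_n\widetilde F_{\diamond,1/n}(x_n)\ge\widetilde F_{\rm B}(x)$.*
2. *For every $x$ there are $x_n\to x$ with $\limsup_n\widetilde F_{\diamond,1/n}(x_n)\le\widetilde F_{\rm B}(x)$.*

### Previous results

The best previous results I know are those of Ammari, Correggi, Falconi and Gautier [1]. Their Theorem 1.6 is Theorem 1 without a rate, for $h\in\mathcal S$, under the additional assumption
$$\sup_{0<\varepsilon\le1}\big\|(N+\varepsilon)^{k/2}e^{-\beta H}(N+\varepsilon)^{k/2}\big\|<\infty\quad\text{for all }k,\qquad N=\sum_ja_j^*a_j. \tag{A}$$
Their Theorem 1.12 is the Wehrl case of Theorem 2. In the von Neumann case they obtain part 1 from the relative entropy inequality of Lewin, Nam and Rougerie [6], and they leave part 2 open [1, Remark 1.15].

The inequalities used below are classical, and we reprove them. The trace bounds (7) and their entropy analogues are the Berezin–Lieb inequalities [3, 8, 10]. Inequality (9) is Wehrl's [12]. Their use in classical limits of Gibbs states and free energies, with coherent-state mixtures as trial states, is well established; see [9, Appendix B] and [7, 11]. For the Bose–Hubbard model, [2] expands the partition function to all orders.

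### What is new

The proof of entropy convergence in [1] begins with the partition function and Wehrl's inequality. It then needs three more steps:

- pointwise convergence of the Husimi function $\langle z|\Gamma_\varepsilon|z\rangle/v$, by a Duhamel argument for the Weyl-translated Hamiltonian;
- uniform decay of that function, from (A) and negative moments of $N+\varepsilon$;
- a separate lower bound on the von Neumann entropy.

Two observations replace all three. First, after adding a constant to $h$, the function $xe^{-x}$ is convex on the relevant range. The inequality that controls the partition function therefore controls the energy too. Second, the bound $\langle z|e^{-H}|z\rangle\ge e^{-h(z)}$, which [1] uses for dominated convergence, directly bounds $S_{\rm W}-S_{\rm vN}$ by $O(\varepsilon)$ times the energy.

Besides the shorter proof, the new conclusions are the removal of (A), the larger class (2), the optimal rate, and the von Neumann case of Theorem 2. We use no lemma of [1] and no monotonicity theorem for quantum relative entropy.

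## 2. The two symbols of $H$

This section records the standard relation between $H$, $h$ and $u$, including the domain question.

Replacing $(h,\beta)$ by $(\beta h+\text{const},1)$ does not change $\Gamma_\varepsilon$, $\gamma$ or $\gamma_\varepsilon$. So we assume from now on that
$$\beta=1,\qquad h\ge4 .$$
By (2), $h$ is then bounded above and below by positive multiples of $(1+|z|^2)^p$. Since $u-h=\sum_{k=1}^p(-\varepsilon)^k\Delta^kh/k!$, there is a constant $K$ with $|u-h|\le K\varepsilon h$ for $\varepsilon\le1$. We take $\varepsilon$ small enough that $\delta:=K\varepsilon\le\frac12$. Then
$$|u-h|\le\delta h,\qquad u\ge h/2\ge2,\qquad h\le(1+2\delta)u. \tag{3}$$

Read $\langle\psi|H|\psi\rangle$ as a quadratic form, equal to $+\infty$ outside the form domain.

**Lemma 3.** *The operator $H$ has an orthonormal basis of eigenvectors, and $H\ge2$. For all $\psi\in\mathcal F$ and $z\in\mathbb C^d$,*
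$$\langle\psi|H|\psi\rangle=\int u(w)\,|\langle w|\psi\rangle|^2\,d\nu(w),\qquad \langle z|H|z\rangle=h(z). \tag{4}$$

*Proof.* In each mode the commutation relation gives the reordering formula [4]
$$(a^*)^ma^n=\sum_k(-\varepsilon)^kk!\binom mk\binom nk a^{n-k}(a^*)^{m-k}.$$
Thus the normal ordering of $h$ is the anti-normal ordering of $u$. Inserting the resolution of the identity (1) between the $a$'s and the $a^*$'s proves the first formula for finite-particle $\psi$.

For arbitrary $\psi$, the integral in (4) is comparable, by (3), to
$$\int(1+|w|^2)^p|\langle w|\psi\rangle|^2d\nu=\sum_\alpha c_\alpha|\langle\alpha|\psi\rangle|^2,\qquad c_\alpha=\int(1+|w|^2)^p|\langle w|\alpha\rangle|^2d\nu .$$
The equality is Parseval's identity in the angles of $w_1,\dots,w_d$. The weights are finite and satisfy $c_\alpha\ge\varepsilon(|\alpha|+d)$.

So the integral in (4) defines a closed form on a weighted $\ell^2$ space. Finite-particle vectors are dense in this space, so the form is that of $H$. The space embeds compactly in $\mathcal F$, so $H$ has compact resolvent. Also $H\ge2$ because $u\ge2$.

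Finally take $\psi=|z\rangle$. Convolution with $e^{-|w|^2/\varepsilon}/v$ acts on polynomials as $e^{\varepsilon\Delta}$, so $\langle z|H|z\rangle=e^{\varepsilon\Delta}u(z)=h(z)$. ∎

## 3. Proof of Theorem 1

For any orthonormal basis $(e_m)$ of $\mathcal F$, the weights $k_m(z)=|\langle z|e_m\rangle|^2$ satisfy
$$\sum_mk_m(z)=1,\qquad \int k_m\,d\nu=1. \tag{5}$$
Hence Jensen's inequality applies in either variable.

**The von Neumann entropy.** Choose the basis so that $He_m=E_me_m$. By (4), $h=\sum_mk_mE_m$ and $E_m=\int k_mu\,d\nu$. For a convex $\phi\ge0$ on $[2,\infty)$, Jensen's inequality gives
$$\phi(h)\le\sum_mk_m\,\phi(E_m),\qquad \phi(E_m)\le\int k_m\,\phi(u)\,d\nu. \tag{6}$$
Integrate the first inequality and sum the second:
$$\int\phi(h)\,dz\ \le\ v\operatorname{Tr}\phi(H)\ \le\ \int\phi(u)\,dz. \tag{7}$$

Apply this to $\phi(x)=e^{-x}$ and to $\phi(x)=xe^{-x}$. Both are convex on $[2,\infty)$, since $(xe^{-x})''=(x-2)e^{-x}$. For both, $|\phi'|$ is bounded there by the decreasing function $xe^{-x}$. By (3) and the mean value theorem,
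$$\int|\phi(u)-\phi(h)|\,dz\le\delta\int h^2e^{-h/2}\,dz=O(\varepsilon). \tag{8}$$
The first choice of $\phi$ gives $vZ=Z_0+O(\varepsilon)$. The second then gives
$$U:=\operatorname{Tr}H\Gamma_\varepsilon=\int h\,d\gamma+O(\varepsilon).$$
Therefore
$$S_{\rm vN}(\Gamma_\varepsilon)+\log v=U+\log(vZ)=\int h\,d\gamma+\log Z_0+O(\varepsilon)=S_{\rm B}(\gamma)+O(\varepsilon).$$

**The Wehrl entropy.** Let $r_m=e^{-E_m}/Z$ and $q(z)=\langle z|\Gamma_\varepsilon|z\rangle=\sum_mk_m(z)r_m$. The function $\eta$ is concave and nonnegative on $[0,1]$, so $\eta(q)\ge\sum_mk_m\eta(r_m)$. Integrating gives
$$S_{\rm W}(\Gamma_\varepsilon)\ge S_{\rm vN}(\Gamma_\varepsilon). \tag{9}$$

For the other direction, the first inequality of (6) with $\phi(x)=e^{-x}$ says that $-\log q\le\log Z+h$. Also $\int q\,d\nu=1$ and $\int uq\,d\nu=\sum_mr_mE_m=U$. By (3),
$$S_{\rm W}(\Gamma_\varepsilon)\le\log Z+\int hq\,d\nu\le\log Z+(1+2\delta)U=S_{\rm vN}(\Gamma_\varepsilon)+2\delta U .$$
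Since $\delta U=O(\varepsilon)$, the theorem follows. ∎

## 4. Proof of Theorem 2

By (7) and (8) with $\phi(x)=e^{-x}$,
$$Z_0\le vZ\le Z_u=Z_0+O(\varepsilon),\qquad \gamma_\varepsilon\to\gamma\ \text{ in total variation}. \tag{10}$$
In particular, both logarithms in the next lemma are $O(\varepsilon)$.

**Lemma 4.** *For every state $\rho$ and every probability measure $\mu$,*
$$D(Q\rho\|\gamma_\varepsilon)\le D(\rho\|\Gamma_\varepsilon)+\log\frac{Z_u}{vZ}, \tag{11}$$
$$D(P\mu\|\Gamma_\varepsilon)\le D(\mu\|\gamma)+\log\frac{vZ}{Z_0}. \tag{12}$$

*Proof.* Put $\Phi(t,x)=t\log t+tx$, with $0\cdot\infty=0$. This function is convex in $t\ge0$, and minimizing in $t$ shows that $\Phi(t,x)\ge-e^{-x}$.

Write $\rho=\sum_mr_m|e_m\rangle\langle e_m|$ in an orthonormal eigenbasis, with weights $k_m$ as in (5). Set
$$q=\sum_mk_mr_m,\qquad b_m=\langle e_m|H|e_m\rangle=\int k_mu\,d\nu\in[2,\infty].$$
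By the definitions of relative entropy,
$$D(\rho\|\Gamma_\varepsilon)=\sum_m\Phi(r_m,b_m)+\log Z,\qquad D(Q\rho\|\gamma_\varepsilon)=\int\Phi(q,u)\,d\nu+\log\frac{Z_u}v .$$
Jensen's inequality gives
$$\int\Phi(q,u)\,d\nu\le\int\sum_mk_m\Phi(r_m,u)\,d\nu=\sum_m\Phi(r_m,b_m).$$
The sum and integral can be exchanged because the terms are bounded below by $-k_me^{-u}$, and $e^{-u}$ is integrable. This proves (11).

For (12) we may assume $D(\mu\|\gamma)<\infty$. Then $d\mu=f\,d\nu$ and
$$D(\mu\|\gamma)=\int\Phi(f,h)\,d\nu+\log\frac{Z_0}v .$$
Since $\Phi(f,h)\ge fh/2-e^{-h/2}$, the functions $\Phi(f,h)$ and $fh$ are integrable, and hence so is $f\log f$.

Take $\rho=P\mu$, so that $r_m=\int k_mf\,d\nu$. By (4) and Tonelli's theorem,
$$\sum_mr_mb_m=\operatorname{Tr}H\rho=\int\langle z|H|z\rangle\,d\mu=\int fh\,d\nu .$$
By Jensen's inequality,
$$\sum_mr_m\log r_m\le\sum_m\int k_m\,f\log f\,d\nu=\int f\log f\,d\nu .$$
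Adding the last two displays proves (12). ∎

We also need the standard ordering identities for Weyl operators [4]:
$$\langle z|W(\zeta)|z\rangle=e^{-\varepsilon|\zeta|^2/2}e^{2i\operatorname{Re}\langle\zeta,z\rangle},\qquad \int e^{2i\operatorname{Re}\langle\zeta,z\rangle}|z\rangle\langle z|\,d\nu=e^{-\varepsilon|\zeta|^2/2}W(\zeta).$$
They give
$$\widehat{P\mu}=e^{-\varepsilon|\zeta|^2/2}\hat\mu,\qquad \widehat{Q\rho}=e^{-\varepsilon|\zeta|^2/2}\hat\rho. \tag{13}$$
From now on $\varepsilon=1/n$.

**Lower bound.** Let $x_n\to x$. We may assume that the lower limit is finite. Pass to a subsequence that attains it and has finite values, so that $x_n=\hat\rho_n$ for states $\rho_n$ at parameter $1/n$.

By (13), $\widehat{Q\rho_n}$ converges pointwise to the continuous function $x$. By Lévy's continuity theorem, $x=\hat\mu$ for a probability measure $\mu$, and $Q\rho_n\to\mu$ weakly.

For probability measures on $\mathbb C^d$, the Donsker–Varadhan formula [5, Lemma 1.4.3] states that
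$$D(\mu\|\mu')=\sup_{\varphi\in C_b(\mathbb C^d;\mathbb R)}\Big(\int\varphi\,d\mu-\log\int e^\varphi\,d\mu'\Big).$$
Thus $D$ is jointly weakly lower semicontinuous. With (10), this gives
$$\liminf_nD(Q\rho_n\|\gamma_{1/n})\ge D(\mu\|\gamma).$$
This is the Wehrl case, and the von Neumann case follows from (11).

**Upper bound.** If $\widetilde F_{\rm B}(x)=\infty$, take $x_n=x$. Otherwise $x=\hat\mu$, and we take $x_n=\widehat{P\mu}$, as [1] does in the Wehrl case. By (13), $x_n\to x$ locally uniformly. By Lemma 4,
$$\widetilde F_{{\rm W},1/n}(x_n)\le\widetilde F_{{\rm vN},1/n}(x_n)+O(1/n)\le\widetilde F_{\rm B}(x)+O(1/n).$$
This proves both cases. ∎

## 5. Consequences and sharpness

**Free energies.** With $\beta=1$, the free energies of [1] (energy minus entropy) are
$$F_{\rm B}=\widetilde F_{\rm B}-\log Z_0,$$
$$F_{{\rm W},\varepsilon}-\log v=\widetilde F_{{\rm W},\varepsilon}-\log Z_u,\qquad F_{{\rm vN},\varepsilon}-\log v=\widetilde F_{{\rm vN},\varepsilon}-\log(vZ).$$
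By (10) and Theorem 2, $F_{\diamond,1/n}-d\log(\pi/n)$ Γ-converges to $F_{\rm B}$ for both entropies. Section 3 controls the energy as well as the entropy, so
$$F_{\diamond,\varepsilon}(\Gamma_\varepsilon)-d\log(\pi\varepsilon)=F_{\rm B}(\gamma)+O(\varepsilon).$$
These statements contain Corollaries 1.13 and 1.8 of [1].

**The rate in Theorem 1 is optimal for both entropies.** Take $d=\beta=1$.

For $h=|z|^2$, the Husimi function is $\lambda e^{-\lambda|z|^2/\varepsilon}$ with $\lambda=1-e^{-\varepsilon}$. Hence $S_{\rm W}(\Gamma_\varepsilon)=1-\log\lambda$, while $S_{\rm B}(\gamma)=1+\log\pi$. So
$$S_{\rm W}(\Gamma_\varepsilon)+\log(\pi\varepsilon)-S_{\rm B}(\gamma)=\varepsilon/2+O(\varepsilon^2).$$

For $h=|z|^4$, the eigenvalues are $E_m=\varepsilon^2(m-\frac12)^2$, $m\ge0$, up to a common additive constant. Put $A=\sqrt\pi/(2\varepsilon)$. Separating the term $m=0$ and applying Poisson summation to the rest gives
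$$\sum_me^{-E_m}=A+1+O(\varepsilon^2),\qquad \sum_mE_me^{-E_m}=A/2+O(\varepsilon^2).$$
Since $S_{\rm B}(\gamma)=\frac12+\log(\pi\varepsilon A)$,
$$S_{\rm vN}(\Gamma_\varepsilon)+\log(\pi\varepsilon)-S_{\rm B}(\gamma)=\varepsilon/\sqrt\pi+O(\varepsilon^2).$$
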